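\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ra}{\rightarrow}
\newcommand{\op}{\oplus}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bI}{\mathbf I}
\newcommand{\KM}{\mathbf K^{M}}
\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Spec}{\operatorname{Spec}}
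\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BSL}{\mathrm{BSL}}

\begin{document}

\begin{center}
{\Large Extending projective modules of arbitrary rank\\[2pt]
over real affine algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $A$ be an affine algebra over $\BR$ of dimension $d$, let $f\in A$ and let
$Z=V(f)$. We ask when a projective $A_f$-module $Q$ is extended from $A$, that is,
isomorphic to $P_f$ for some projective $A$-module $P$. Suppose that $Z$ has no real
point and that $Q\op A_f\simeq P_f\op A_f$, where $P$ is projective of rank
$\geq d-1$. Then $Q$ is extended. This was proved by Ojanguren and Parimala \cite{OP}
for free $P$ and by Keshari (\cite{K1}, Theorem 3.10) for all $P$; see \cite{K2} for
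blowup rings. Keshari deduces the result from a cancellation theorem. The recent
cancellation theorems of Fasel \cite{Fa} and of Banerjee, Fasel and Lerbet \cite{BFL}
also concern rank $\geq d-1$, and Mohan Kumar \cite{MK} showed that cancellation can
fail in rank $d-2$. Our main result (\ref{main}) has no condition on the rank, and it
allows $f$ to have real zeros.

\medskip
\noindent{\bf Theorem A.} {\it Let $A$ be an affine algebra over $\BR$, let $f\in A$
and let $Z=V(f)$. Let $M$ be a finitely generated $A$-module which is locally free
outside a finite set $S\subset Z$ of regular closed points. Assume that

$(1)$ no point of $S$ is real (for instance, $f$ has no real zero), or

$(2)$ $A$ is regular along $Z$ and no point of $S$ lies on a compact connected
component of $Z(\BR)$.

\noindent Then the projective $A_f$-module $M_f$ is extended from $A$.}
\medskip

In rank $\geq d-1$ the only obstructions are supported at closed points, and the same
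proof gives the following result (\ref{corank1}). Here $Q$ is not assumed to be stably
extended.

\medskip
\noindent{\bf Corollary B.} {\it If $A$ is regular along $Z$ and $Z(\BR)$ has no compact
connected component, then every projective $A_f$-module of rank $\geq d-1$ is extended
from $A$.}
\medskip

In rank $d-2$ there is an obstruction, and we determine it exactly (\ref{corank2}).
Below, $G_0(Z)$ is the Grothendieck group of coherent sheaves on $Z$, and
$c_j^Z(\xi)\in\CH_{d-j}(Z)$ are the Chern classes with supports of $\xi\in G_0(Z)$.

\medskip
\noindent{\bf Theorem C.} {\it Let $A$ be a regular affine domain over $\BR$ of
dimension $d\geq4$ and let $f\neq0$. Assume that $Z(\BR)$ is empty, or that $d$ is odd
and $Z(\BR)$ has no compact connected component. Every projective $A_f$-module $Q$ of
rank $d-2$ has the form $P_f/vA_f$, with $P$ projective of rank $d-1$ over $A$ and
$v\in P$. Let $z(v)\in\CH_1(Z)$ be the localized top Chern class of $v$. Then $Q$ is
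extended from $A$ if and only if
$$z(v)+\sum_{j=1}^{d-1}c_{d-1-j}(P)\cap c_j^Z(\xi)=0\quad\text{for some }\xi\in G_0(Z).$$
In particular, $Q$ is extended if $z(v)$ is divisible by $(d-2)!$.}
\medskip

The examples of Section 5 show that Theorem A becomes false if $S$ is allowed to be a
curve, or a singular point, or a point of a compact component of $Z(\BR)$. Two things
are not done here. We do not compute the obstruction carried by a compact component.
Also, at singular points of $A$ we add nothing to Keshari's theorem, so our results
contain his only when $A$ is regular along $Z$; see (\ref{singrem}).

The proofs use the obstruction theory of Morel \cite{Mo} and Asok--Fasel \cite{AF2},
with supports in $Z$. We show that the last obstruction vanishes by playing torsion
against divisibility. This idea is taken from Fasel \cite{Fa}, and it was adapted to
real varieties in \cite{BFL}. Those papers treat one homotopy sheaf of
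$\BA^d\setminus0$. We reach all ranks by using the rational computations of Asok,
Fasel and Hopkins \cite{AFH}. Moving real zero-cycles along arcs is a classical device
(see \cite{CTI}). Theorem C is an analogue, with supports, of the corank one splitting
theorems of \cite{ABH} and \cite{AFL}, but its proof does not use them.

\section{Preliminaries}

Rings are commutative Noetherian and modules are finitely generated. A closed point of
an affine $\BR$-scheme is {\it real} or {\it non-real} according as its residue field is
$\BR$ or $\BC$. Sets of real points carry the Euclidean topology.

The following form of Quillen's splitting lemma is contained in the proof of
(\cite{Q}, Theorem 1).

\begin{lemma}\label{quillen}
Let $g,u$ be comaximal elements of a ring $R$ and let $Q$ be a projective $R$-module.
If $\theta(t)\in\Aut(Q_{gu}[t])$ and $\theta(0)=1$, then $\theta(1)=\alpha_g\beta_u$ for
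some $\alpha\in\Aut(Q_u)$ and $\beta\in\Aut(Q_g)$.
\end{lemma}

We work in the $\BA^1$-homotopy theory \cite{MV} over $k=\BR$ or $\BC$. Spaces are
replaced by their $\BA^1$-localizations, $\pi_n$ denotes an $\BA^1$-homotopy sheaf, and
$\tau_{\leq n}$ denotes Postnikov truncation. Cohomology is Nisnevich cohomology unless
we say otherwise. A vector bundle of rank $r$ on a smooth scheme has a classifying map
to $\BGL_r$. The space $\BZ\times\BGL$ represents $K$-theory, and
$\pi_1(\BGL_r)=\pi_1(\BGL)=\Gm$. The next theorem is due to Morel, Schlichting and
Asok--Hoyois--Wendt (\cite{AHW}, Theorem 1).

\begin{theorem}\label{rep}
If $X$ is smooth and affine, then the isomorphism classes of vector bundles of rank $r$
on $X$ correspond bijectively to the homotopy classes of maps $X\ra\BGL_r$.
\end{theorem}

For $n\geq2$ the sheaves $\pi_n$ are strictly $\BA^1$-invariant \cite{Mo}. If $\bM$ is
such a sheaf, its contraction $\bM_{-1}(V)$ consists of the sections of $\bM$ on
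$V\times\Gm$ which vanish on $V\times1$. The value of $\beta\in\bM_{-1}(V)$ at a unit
$\varphi$ on $V$ is written $[\varphi]\beta\in\bM(V)$. Iterated contractions are written
$\bM_{-n}$. We need the following results of Morel (\cite{Mo}, Chapters 3 and 5).

\begin{theorem}\label{morel}
Let $\bM$ be a strictly $\BA^1$-invariant sheaf and let $X$ be smooth and connected of
dimension $d$.

$(1)$ For $n\geq1$ we have $\Hom(\KMW_n,\bM)=\bM_{-n}(k)$. The morphism attached to
$\alpha$ sends $1\in(\KMW_n)_{-n}(k)=GW(k)$ to $\alpha$.

$(2)$ If $x\in X$ has codimension $p$, then $H^i_x(X,\bM)=0$ for $i\neq p$. Local
parameters at $x$ give an isomorphism $H^p_x(X,\bM)\simeq\bM_{-p}(\kappa(x))$, natural in
$\bM$. Hence, for $Z\subset X$ closed, $H^*_Z(X,\bM)$ is the cohomology of the
Rost--Schmid complex, whose term in degree $p$ is the sum of the $H^p_x(X,\bM)$ over the
points $x\in Z$ of codimension $p$ in $X$.

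$(3)$ Suppose $d\geq3$. Let $C\subset X$ be an integral closed curve with generic point
$\zeta$, function field $F$ and normalization $\nu:D\ra C$. Let $\CN$ be the twist of
$\bM_{-(d-1)}$ by the line bundle $\omega_D\otimes\nu^*\omega_X^{-1}$ on $D$. Then
$H^{d-1}_\zeta(X,\bM)=\CN(F)$. On this group the differential is the sum, over the
closed points $z\in D$, of the composites
$$\CN(F)\stackrel{\partial_z}{\longrightarrow}H^1_z(D,\CN)\longrightarrow
H^d_{\nu(z)}(X,\bM).$$
The second arrow is a transfer, and it is an isomorphism if $\kappa(z)=\kappa(\nu(z))$.
\end{theorem}

\begin{lemma}\label{unit}
Let $\bM,\bM'$ be strictly $\BA^1$-invariant and let $\mu:\Gm\times\bM\ra\bM'$ be a
morphism of sheaves, additive in the second variable. Let $x$ be a point of a smooth
scheme $X$ and let $u\in\CO_{X,x}^*$. Then the map
$\mu_u:H^*_x(X,\bM)\ra H^*_x(X,\bM')$ depends only on $u(x)$.
\end{lemma}

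\begin{proof}
Put $V=\Spec\CO_{X,x}$ and suppose $u_0(x)=u_1(x)$. Then $(1-t)u_0+tu_1$ is a unit on a
neighbourhood of $x\times\BA^1$ in $V\times\BA^1$. By excision it acts on cohomology
with supports in $x\times\BA^1$. By homotopy invariance its specializations at $t=0$ and
$t=1$ agree.
\end{proof}

Suppose that $\Gm$ acts on $\bM$, and let $L$ be a line bundle on $X$. The twist
$\bM(L)$ is Zariski locally isomorphic to $\bM$, so (\ref{morel})(2) applies to it. A
transition function $u$ of $L$ acts on $H^p_x\simeq\bM_{-p}(\kappa(x))$ through $u(x)$:
by (\ref{unit}) we may take $u$ in a coefficient field of the henselization. As
(\ref{morel})(3) is local on $X$, it therefore holds for $\bM(L)$, with $\CN$ twisted
further by $\nu^*L$.

We next recall obstruction theory (\cite{Mo}, Appendix B; \cite{AF2}, Section 6.1). Let
$\CE\ra\CB$ be a map of pointed connected spaces with simply connected fibre $\CF$, and
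suppose $\pi_1(\CB)=\Gm$. Its Moore--Postnikov tower has stages $\CE\ra\CE_n\ra\CB$,
where $\CE_1=\CB$ and the fibre of $\CE\ra\CE_n$ is $n$-connected. Let $X$ be smooth of
dimension $d$, let $Z\subset X$ be closed and let $\gamma:X\setminus Z\ra\CE$ be a map.
An {\it extension of $\gamma$ at level $n$} is a map $X\ra\CE_n$, together with a
homotopy on $X\setminus Z$ between it and the image of $\gamma$. An extension at level
$1$ determines a line bundle $L$ on $X$.

\begin{proposition}\label{obs}
An extension at level $n-1$ lifts to level $n$ if and only if a class in
$H^{n+1}_Z(X,\pi_n(\CF)(L))$ vanishes. This class is natural in the pair
$(X,X\setminus Z)$. If there is an extension at some level $\geq d-1$, then $\gamma$ is
homotopic to the restriction of a map $X\ra\CE$.
\end{proposition}

Indeed, $\CE_n\ra\CE_{n-1}$ is a twisted principal fibration, and $\gamma$ trivializes
the pull-back of its $k$-invariant on $X\setminus Z$. This gives the class with
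supports. The groups vanish for $n\geq d$, and $\CE$ is the homotopy limit of the tower.

Asok, Fasel and Hopkins (\cite{AFH}, Sections 4 and 5) prove that, over a field which is
not formally real, $\SL_r$ is rationally equivalent to
$\prod_{i=2}^r(\BA^i\setminus0)$ and $\BA^i\setminus0$ is rationally equivalent to
$K(\BZ(i),2i-1)$. They also prove that rationalizing such a space tensors its homotopy
sheaves with $\BQ$. We state the outcome in terms of motivic cohomology sheaves.

\begin{theorem}\label{rational}
Over $\BC$, for $r\geq2$ and $n\geq1$, we have
$$\pi_n(\SL_r)\otimes\BQ\simeq\bigoplus_{i=2}^r\cH^{2i-1-n}(\BQ(i)).$$
\end{theorem}

The last result we quote is due to Morel and Asok--Fasel (\cite{AF1}, Section 3). It is
used only in Section 4.

\begin{proposition}\label{stiefel}
For $r\geq2$, the fibre $\CF_r$ of $\BGL_r\ra\BGL$ is $(r-1)$-connected. The natural map
$\BA^{r+1}\setminus0\ra\CF_r$ identifies $\pi_r(\CF_r)$ with $\KMW_{r+1}$ if $r$ is even,
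and with its quotient $\KM_{r+1}$ if $r$ is odd. A unit $u$ acts on this sheaf as
$\langle u\rangle$.
\end{proposition}

\section{Main Theorem}

\begin{lemma}\label{torsion}
For $r\geq1$ and $d\geq3$, the group $\pi_{d-1}(\BGL_r)_{-d}(\BC)$ is torsion.
\end{lemma}

\begin{proof}
We have $\pi_{d-1}(\BGL_r)=\pi_{d-2}(\SL_r)$, so we may assume $r\geq2$. Contraction
commutes with tensoring by $\BQ$. The $d$-fold contraction of $\cH^p(\BQ(i))$ is zero
for $i<d$ and is $\cH^{p-d}(\BQ(i-d))$ for $i\geq d$. By (\ref{rational}), the
rationalization of our group is therefore
$$\bigoplus_{d\leq i\leq r}H^{2(i-d)+1}(\Spec\BC,\BQ(i-d)).$$
This is zero, because the motivic cohomology of a field vanishes when the degree exceeds
the weight.
\end{proof}

In (\ref{complex})--(\ref{vanish}) we use the following notation. The scheme
$X=\Spec A$ is smooth and connected of dimension $d\geq3$ over $\BR$, $Z=V(f)$, and $L$
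is a line bundle on $X$. The sheaf $\bM$ is strictly $\BA^1$-invariant, it carries an
action of $\Gm$, and {\it $\bM_{-d}(\BC)$ is a torsion group}. For a closed point
$x\in Z$, we put
$$\Gamma_x=\operatorname{image}\big(H^d_x(X,\bM(L))\ra H^d_Z(X,\bM(L))\big).$$
By (\ref{morel})(2), these subgroups generate $H^d_Z(X,\bM(L))$.

\begin{lemma}\label{complex}
$(1)$ If $h\in A$ and $T=V(f,h^2+1)$, then $H^d_T(X,\bM)=0$.

$(2)$ If $x\in Z$ is non-real, then $\Gamma_x=0$.
\end{lemma}

\begin{proof}
(1) The inverse image of $T$ in $X_\BC$ is the disjoint union of
$T_1=V(f,h-\sqrt{-1})$ and its conjugate, and $T_1$ maps isomorphically onto $T$. By
Nisnevich excision, $H^d_T(X,\bM)=H^d_{T_1}(X_\BC,\bM)$. So we may work over $\BC$.

Since $GW(\BC)=\BZ$, the Rost--Schmid complex gives
$H^d_{T_1}(X_\BC,\KMW_d)=\CH_0(T_1)$. Each component of $T_1$ has dimension at least
$d-2\geq1$, so each closed point of $T_1$ lies on a closed integral affine curve in
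$T_1$. The Picard group of the normalization of this curve is a quotient of the group of
complex points of a Jacobian. Hence $\CH_0(T_1)$ is divisible.

By (\ref{morel})(1) and (2), the group $H^d_{T_1}(X_\BC,\bM)$ is generated by the classes
$\alpha_*[x]$, where $x\in T_1$ is a closed point and
$\alpha\in\bM_{-d}(\BC)=\Hom(\KMW_d,\bM)$. Choose $N\geq1$ with $N\alpha=0$, and write
$[x]=Ny$ in $\CH_0(T_1)$. Then $\alpha_*[x]=(N\alpha)_*y=0$.

(2) Choose $g\in A$ such that $g(x)\neq0$ and $L$ is trivial on $X_g$. Choose $h\in gA$
with $h(x)^2=-1$. Then $T=V(f,h^2+1)$ contains $x$ and lies in $Z\cap X_g$. By (1)
applied to $X_g$, we have $H^d_T(X,\bM(L))=H^d_T(X_g,\bM)=0$. The map defining $\Gamma_x$
factors through this group.
\end{proof}

\begin{lemma}\label{arc}
Let $C\subset Z$ be an integral closed curve, $\nu:D\ra C$ its normalization and
$\overline D$ the smooth completion of $D$. For $z\in\overline D(\BR)$, put
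$\Gamma(z)=\Gamma_{\nu(z)}$ if $z\in D$, and $\Gamma(z)=0$ otherwise. Then
$z\mapsto\Gamma(z)$ is locally constant on $\overline D(\BR)$.
\end{lemma}

\begin{proof}
Let $F$ and $\CN$ be as in (\ref{morel})(3), twisted by $L$, and put
$\bN=\bM_{-(d-1)}$. Fix $z\in\overline D(\BR)$. Choose a non-empty open set
$D_0\subset D$, containing $z$ if $z\in D$, such that $\nu$ is an open immersion on
$D_0\setminus\{z\}$ and there is an isomorphism $\CN\simeq\bN$ over $D_0$. Fix this
isomorphism. The set $\Sigma=\overline D\setminus(D_0\cup\{z\})$ is finite. Let
$y\neq z$ be a real point so close to $z$ that a closed arc from $z$ to $y$ misses
$\Sigma$. We show that $\Gamma(y)=\Gamma(z)$.

We first construct $\varphi\in F^*$ which takes the value $1$ at every point of $\Sigma$,
has no real pole, and whose only real zeros are simple zeros at $y$ and $z$. Remove from
$\overline D$ a non-real closed point outside $\Sigma$. This gives an affine curve $D_1$
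whose real locus $\overline D(\BR)$ is a finite union of circles. Take a $C^\infty$
function $\psi$ on $\overline D(\BR)$ which has simple zeros at $y$ and $z$, is negative
inside the arc, is positive outside it, and equals $1$ at the real points of $\Sigma$.
Let $q\in\CO(D_1)$ be the sum of the squares of generators of the ideal of the non-real
points of $\Sigma$. Then $q>0$ on $\overline D(\BR)$. By Weierstrass approximation and
interpolation, there is $\varphi_1\in\CO(D_1)$ which is as close as we like to
$(\psi-1)/q$ in the $C^1$ topology, and which agrees with it at $y$, at $z$ and at the
real points of $\Sigma$. For a close enough approximation, $\varphi=1+q\varphi_1$ has the
required properties.

Let $\alpha\in\bN_{-1}(\BR)$. View it as a section of $\CN_{-1}$ over $D_0$, and consider
$[\varphi]\alpha\in\CN(F)$. The differential of this element is zero in
$H^d_Z(X,\bM(L))$. We compute the contribution of each closed point $w\in D$.

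Suppose $w\in\Sigma$. Then $\varphi$ is a unit at $w$, so $[\varphi]$ is a morphism of
sheaves $\CN_{-1}\ra\CN$ near $w$. Since $\varphi(w)=1$, (\ref{unit}) gives
$\partial_w([\varphi]\alpha)=[\varphi]\partial_w\alpha=[1]\partial_w\alpha=0$.

Suppose $w\in D_0\setminus\{y,z\}$. If $\varphi$ is a unit at $w$, then $[\varphi]\alpha$
is regular at $w$ and contributes nothing. Otherwise $w$ is non-real. Then $\nu(w)$ is
non-real too, and the contribution lies in $\Gamma_{\nu(w)}$, which is zero by
(\ref{complex}).

Suppose $w\in\{y,z\}\cap D$. Then $\varphi$ is a uniformizer at the real point $w$. By
excision along the map $\varphi$ to $\BA^1$, the map
$\alpha\mapsto\partial_w([\varphi]\alpha)$ is an isomorphism
$\bN_{-1}(\BR)\simeq H^1_w(D,\CN)$. The transfer to $H^d_{\nu(w)}$ is also an isomorphism.
So the contribution of $w$ runs through all of $\Gamma(w)$ as $\alpha$ varies.

Thus, for every $\alpha$, the contributions of $y$ and $z$ add up to zero, the second
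being absent if $z\notin D$. Hence $\Gamma(y)=\Gamma(z)$.
\end{proof}

\begin{proposition}\label{vanish}
We have $\Gamma_x=0$ for every closed point $x\in Z$ which does not lie on a compact
connected component of $Z(\BR)$. In particular, $H^d_Z(X,\bM(L))=0$ if $Z(\BR)$ has no
compact connected component.
\end{proposition}

\begin{proof}
By (\ref{complex}) we may assume that $x$ is real. Its component in $Z(\BR)$ is a closed,
unbounded, connected semi-algebraic set. By the curve selection lemma at infinity and
semi-algebraic path connectedness (\cite{BCR}, Section 2.5), it contains an unbounded
semi-algebraic path starting at $x$. The Zariski closure of this path is a curve
$C\subset Z$, possibly reducible, and the component $K$ of $x$ in $C(\BR)$ is not
compact.

Let $\nu:D\ra C$ be the normalization. The set $C(\BR)$ is the union of finitely many
points and finitely many closed sets $\nu(I)$, where $I$ runs through the connected
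components of $D(\BR)$. By (\ref{arc}), the function $x'\mapsto\Gamma_{x'}$ is constant
on each member of this finite closed cover. Hence it is constant on $K$. Since $K$ is not
compact, it contains some $\nu(I)$ with $I$ non-compact. Such an $I$ has an end point in
$\overline D\setminus D$, so (\ref{arc}) shows that the function is zero on $\nu(I)$.
\end{proof}

\begin{lemma}\label{extend}
Let $Y$ be smooth and connected of dimension $d$ and let $S$ be a finite set of closed
points of $Y$. Let $E$ be a vector bundle of rank $r\geq1$ on $Y\setminus S$ and let $L$
be a line bundle on $Y$ extending $\det E$. Let $T\supset S$ be closed. Assume that
$d\leq2$, or that
$$H^d_S(Y,\bM(L))\ra H^d_T(Y,\bM(L)),\qquad\bM=\pi_{d-1}(\BGL_r),$$
is the zero map. Then the classifying map of $E|_{Y\setminus T}$ is homotopic to the
restriction of a map $Y\ra\BGL_r$.
\end{lemma}

\begin{proof}
Apply (\ref{obs}) to $\det:\BGL_r\ra\mathrm B\Gm$, whose fibre $\BSL_r$ is simply
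connected. The bundle $L$ gives an extension of the classifying map of $E$ at level $1$.
This suffices if $d\leq2$, so let $d\geq3$. Cohomology with supports in $S$ is
concentrated in degree $d$. Hence the extension lifts to level $d-2$, and the obstruction
to reaching level $d-1$ lies in $H^d_S(Y,\bM(L))$. After restricting $E$ to
$Y\setminus T$, this obstruction is replaced by its image in $H^d_T(Y,\bM(L))$, which is
zero.
\end{proof}

We now prove Theorem A.

\begin{theorem}\label{main}
Let $A$ be an affine algebra over $\BR$, let $f\in A$ and let $Z=V(f)$. Let $M$ be an
$A$-module which is locally free outside a finite set $S\subset Z$ of regular closed
points. Assume that

$(1)$ no point of $S$ is real, or

$(2)$ $A$ is regular along $Z$ and no point of $S$ lies on a compact connected component
of $Z(\BR)$.

\noindent Then $Q=M_f$ is extended from $A$.
\end{theorem}

\begin{proof}
Put $X=\Spec A$. When we apply (\ref{extend}) to a smooth open subset of $X$, we do so on
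each connected component. Components which miss $S$, or on which $M$ has generic rank
zero, need no argument. Recall that a line bundle on an open subset of a smooth scheme
extends to the whole scheme.

{\it Case $(2)$.} The non-regular locus of $X$ is closed and disjoint from $Z$. So there
is $g\in1+fA$ such that $X_g$ is smooth, and $Z\subset X_g$. By (\ref{torsion}) and
(\ref{vanish}), the hypothesis of (\ref{extend}) holds on $X_g$ with $T=Z$. Applying
(\ref{rep}) to $X_g$ and to $X_{gf}$, we get a projective $A_g$-module $P'$ with
$P'_f\simeq Q_g$. As $X=X_g\cup X_f$, the modules $P'$ and $Q$ glue to a projective
$A$-module $P$ with $P_f\simeq Q$.

{\it Case $(1)$.} Choose $g\in A$ such that $X_g$ is smooth and contains $S$. Extend the
determinant of $M|_{X_g\setminus S}$ to a line bundle on $X_g$. After shrinking $X_g$
around $S$, we may assume that this line bundle is trivial. By the Chinese remainder
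theorem there is $h\in gA$ such that $u=h^2+1$ vanishes on $S$. Then $g$ and $u$ are
comaximal, $M_u$ is projective, and $T=V(f,u)$ satisfies $S\subset T\subset X_g$.

By (\ref{torsion}) and (\ref{complex})(1), the hypothesis of (\ref{extend}) holds on $X_g$
for this $T$. Using (\ref{rep}), we get a projective $A_g$-module $P'$ such that $P'$ and
$M$ have homotopic classifying maps on $X_g\setminus T$. Put
$$J=\Spec A_g[y,z]/(fy+uz-1).$$
This is a smooth affine scheme over $X_g\setminus T$. By (\ref{rep}), there is an
isomorphism $\theta$ from the pull-back of $P'$ to the pull-back of $M$ on $J$.

The sections $(y,z)=(1/f,0)$ over $X_{gf}$ and $(y,z)=(0,1/u)$ over $X_{gu}$ turn $\theta$
into isomorphisms
$$\theta_0:P'_f\ra Q_g,\qquad\theta_1:P'_u\ra M_{gu}.$$
Over $X_{gfu}$ these sections are joined by $(y,z)=((1-t)/f,\,t/u)$. Hence the
automorphism $\theta_1\theta_0^{-1}$ of $Q_{gu}$ is the value at $t=1$ of an automorphism
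of $Q_{gu}[t]$ which is the identity at $t=0$.

Glue $P'$ on $X_g$ and $M_u$ on $X_u$ by means of $\theta_1$. We obtain a projective
$A$-module $P$. The module $P_f$ is the result of gluing $Q_g$ and $Q_u$ by means of
$\theta_1\theta_0^{-1}$. By (\ref{quillen}), applied to $R=A_f$, we have $P_f\simeq Q$.
\end{proof}

\begin{remark}
Case (1) and its proof are valid over any real closed field. Affine algebras over $\BC$
are included, since they are real affine algebras without real points.
\end{remark}

\section{Modules of rank $\geq d-2$}

In this section $X=\Spec A$, $Z=V(f)$ and $U=X\setminus Z$. We use the following form of
the main theorem.

\begin{proposition}\label{trunc}
Let $X$ be smooth and connected of dimension $d\geq3$, and suppose that $Z(\BR)$ has no
compact connected component. Let $Q$ be a projective $A_f$-module of rank $r\geq1$. If
the composite $U\ra\BGL_r\ra\tau_{\leq d-2}\BGL_r$ extends to $X$ up to homotopy, then
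$Q$ is extended from $A$.
\end{proposition}

\begin{proof}
Apply (\ref{obs}) to $\BGL_r\ra\tau_{\leq d-2}\BGL_r$. The only obstruction lies in
$H^d_Z(X,\pi_{d-1}(\BGL_r)(L))$, which is zero by (\ref{torsion}) and (\ref{vanish}). Now
use (\ref{rep}) on $X$ and on $U$.
\end{proof}

\begin{corollary}\label{corank1}
Let $A$ be an affine algebra over $\BR$ of dimension $d$ which is regular along $Z$.
Suppose that $Z(\BR)$ has no compact connected component. Then every projective
$A_f$-module $Q$ of rank $r\geq d-1$ is extended from $A$.
\end{corollary}

\begin{proof}
As in Case (2) of (\ref{main}), we may replace $A$ by $A_g$ with $g\in1+fA$. So we may
assume that $A$ is a regular domain and that $f\neq0$. If $d\leq2$, the double dual of any
$A$-module extending $Q$ is projective. Let $d\geq3$. The map $K_0(A)\ra K_0(A_f)$ is
surjective, so the map $U\ra\BGL$ given by $Q$ extends to $X$. By (\ref{stiefel}),
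$\BGL_r\ra\BGL$ is an equivalence on $(d-2)$-truncations. Thus (\ref{trunc}) applies.
\end{proof}

\begin{remark}\label{singrem}
Let $A$ be singular and let $f$ be a non-zero-divisor without real zeros. Then a
projective $A_f$-module $Q$ of constant rank $\geq d-1$ is extended if and only if its
class comes from $K_0(A)$. This follows from Keshari's work rather than ours. The maximal
spectrum of $A_{1+fA}$ has dimension $\leq d-1$, so by Serre's theorem such a class is
represented over $A_{1+fA}$ by a module $P$ of the same rank as $Q$. By Bass' theorem and
(\cite{K1}, Proposition 3.9), $P$ and $Q$ become isomorphic over $A_{f(1+fA)}$. Hence
they can be glued.
\end{remark}

Let $\bI^n$ denote the sheaf of $n$-th powers of the fundamental ideal of the Witt ring.

\begin{lemma}\label{witt}
Let $X$ be smooth, affine and connected of dimension $d\geq3$, and suppose
$Z(\BR)=\emptyset$. Then $H^{d-1}_Z(X,\KMW_{d-1}(L))\ra\CH_1(Z)$ is injective for every
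line bundle $L$.
\end{lemma}

\begin{proof}
The kernel of $\KMW_{d-1}\ra\KM_{d-1}$ is $\bI^d$, and
$H^{d-1}_Z(X,\KM_{d-1})=\CH_1(Z)$. So it is enough to prove that
$H^{d-1}_Z(X,\bI^d(L))=0$.

Let $x\in Z$ have codimension $p$ in $X$. By the Artin--Lang theorem, $\kappa(x)$ is not
formally real. Hence its $2$-cohomological dimension is at most $d-p$ \cite{Se}, and
$I^{d-p+1}(\kappa(x))=0$ by the Milnor conjecture \cite{OVV} and the Arason--Pfister
theorem. Thus the Rost--Schmid complex of $\bI^{d+1}(L)$ with supports in $Z$ is zero.
Using \cite{OVV} again, we get
$$H^{d-1}_Z(X,\bI^d(L))=H^{d-1}_Z(X,\cH^d),$$
where $\cH^q$ is the sheaf associated with \'etale cohomology $H^q(-,\BZ/2)$.

Write $E^i$ for the \'etale cohomology group $H^i_Z(X,\BZ/2)$, and $E^i_\BC$ for the
corresponding group of $X_\BC$. In the Bloch--Ogus spectral sequence \cite{BO}
$$H^p_Z(X,\cH^q)\Rightarrow E^{p+q},$$
the terms vanish unless $p\leq q\leq d$, by the same bound on cohomological dimension.
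Hence $H^{d-1}_Z(X,\cH^d)=E^{2d-1}$ and $E^{2d+1}=0$. Since $X_\BC$ and $U_\BC$ are
affine, $E^i_\BC=0$ for $i>d+1$, and in particular for $i\geq2d-1$. The double cover
$X_\BC\ra X$ gives exact sequences $E^i_\BC\ra E^i\ra E^{i+1}$. Therefore $E^{2d-1}$
embeds in $E^{2d}$, which embeds in $E^{2d+1}=0$.
\end{proof}

We fix notation for Theorem C. Let $X$ be smooth and connected of dimension $d$, and let
$f\neq0$. By the localization sequence in $K$-theory, $G_0(Z)$ is the group of pointed
homotopy classes of maps $X/U\ra\BGL$. Pulling back the universal Chern class
$c_j\in H^j(\BGL,\KM_j)$ along $\xi\in G_0(Z)$ gives, for $j\geq1$,
$$c^Z_j(\xi)\in H^j_Z(X,\KM_j)=\CH_{d-j}(Z).$$
These are the Chern classes with supports of \cite{Gi}. Suppose that
$\xi=\sum n_i[\CO_{C_i}]$ for integral curves $C_i\subset Z$. Riemann--Roch without
denominators (\cite{Gi}; \cite{Fu}, Section 15.3), applied at the generic points of the
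$C_i$, gives
\begin{equation}\label{rr}
c_j^Z(\xi)=0\ \ (j<d-1),\qquad c^Z_{d-1}(\xi)=(-1)^{d}(d-2)!\sum n_i[C_i].
\end{equation}
If $P$ is projective of rank $d-1$ and $v\in P$ is unimodular in $P_f$, we write
$z(v)\in\CH_1(Z)$ for the localized top Chern class of $v$ (\cite{Fu}, Section 14.1). It
is the pull-back by $v$ of the Thom class of $P$.

\begin{theorem}\label{corank2}
Let $A$ be a regular affine domain over $\BR$ of dimension $d\geq4$ and let $f\neq0$.
Assume that $Z(\BR)$ is empty, or that $d$ is odd and $Z(\BR)$ has no compact connected
component. Let $Q$ be a projective $A_f$-module of rank $d-2$. Then $Q\simeq P_f/vA_f$ for
some projective $A$-module $P$ of rank $d-1$ and some $v\in P$ which is unimodular in
$P_f$. For any such pair $(P,v)$, the module $Q$ is extended from $A$ if and only if
\begin{equation}\label{crit}
z(v)+\sum_{j=1}^{d-1}c_{d-1-j}(P)\cap c_j^Z(\xi)=0\quad\text{in }\CH_1(Z)
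\end{equation}
for some $\xi\in G_0(Z)$. This holds if $z(v)\in(d-2)!\,\CH_1(Z)$.
\end{theorem}

\begin{proof}
By (\ref{corank1}), $Q\op A_f\simeq P_f$ for some $P$. Multiplying the image of $(0,1)$ by
a power of $f$ gives $v$. The last assertion follows from equation \eqref{rr}. We prove
the criterion in three steps. Put $r=d-2$.

{\it Step 1: the class of a stable extension.} By the usual computation for Grassmannians,
$H^*(\BGL_n,\KM_*)$ is the polynomial ring over $K^M_*(\BR)$ in the Chern classes, and
similarly for $\BGL$ and $\BGL\times\BGL$. So restriction from $\BGL$ to $\BGL_r$ is
surjective in every degree. Hence $H^{r+1}(\BGL,\BGL_r;\KM_{r+1})$ is infinite cyclic,
generated by the unique lift $\tilde c$ of $c_{r+1}$.

A {\it stable extension} of $Q$ is a map $e:X\ra\BGL$, together with a homotopy on $U$
between $e$ and the map given by $Q$. It defines a map of pairs
$(X,U)\ra(\BGL,\BGL_r)$, and we put
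$$c(e)=e^*\tilde c\in H^{r+1}_Z(X,\KM_{r+1})=\CH_1(Z).$$
The pair $(P,v)$ defines a stable extension $e_0$ which factors through
$(\BGL_{r+1},\BGL_r)$. This is the Thom pair of the universal bundle of rank $r+1$. On it,
$\tilde c$ restricts to the Thom class, since both lift $c_{r+1}$ and the lift is again
unique. Thus $c(e_0)=z(v)$.

{\it Step 2: the classes of all stable extensions.} Since $\BGL$ is a group-like
$H$-space, every stable extension of $Q$ is homotopic to $e_0+\xi$ for some
$\xi\in G_0(Z)$. Addition is a map of pairs
$$(\BGL\times\BGL,\ \BGL_r\times *)\ra(\BGL,\BGL_r).$$
The pull-back of $\tilde c$ along it is
$\tilde c\otimes1+\sum_{j=1}^{r+1}c_{r+1-j}\otimes c_j$. Indeed, the relative cohomology of
the first pair embeds in the cohomology of $\BGL\times\BGL$, where this is the Whitney
formula. Therefore $c(e_0+\xi)$ is the left side of equation \eqref{crit}.

{\it Step 3: $Q$ is extended if and only if $c(e)=0$ for some $e$.} An extension of $Q$ to
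$A$ gives a stable extension which factors through $(\BGL_r,\BGL_r)$, and its class is
zero.

Conversely, suppose $c(e)=0$, and apply (\ref{obs}) to $\BGL_r\ra\BGL$. By
(\ref{stiefel}), $e$ is an extension at level $r-1$. Let
$o(e)\in H^{r+1}_Z(X,\pi_r(\CF_r)(L))$ be the obstruction to reaching level $r$. We claim
that the map $\pi_r(\CF_r)\ra\KM_{r+1}$ sends $o(e)$ to $\pm c(e)$. The class $o(e)$ is
pulled back from the first $k$-invariant, a class on the pair $(\BGL,\BGL_r)$. The image
of this invariant with coefficients $\KM_{r+1}$ is $m\tilde c$ for some integer $m$. Pull
back to $(\BA^{r+1},\BA^{r+1}\setminus0)$, using the trivial bundle and its tautological
section. By (\ref{stiefel}) the $k$-invariant gives a generator of
$H^{r+1}_0(\BA^{r+1},\KM_{r+1})=\BZ$. Hence $m=\pm1$, which proves the claim.

If $d$ is odd, then $\pi_r(\CF_r)=\KM_{r+1}$, so $o(e)=0$. If $d$ is even, then
$\pi_r(\CF_r)=\KMW_{d-1}$ and $Z(\BR)$ is empty, so $o(e)=0$ by (\ref{witt}). In both cases
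there is an extension at level $r$. The map $\BGL_r\ra\CE_r$ is an equivalence on
$r$-truncations, and $r=d-2$. By (\ref{trunc}), $Q$ is extended from $A$.
\end{proof}

\begin{corollary}
Under the hypotheses of $(\ref{corank2})$, suppose that $\CH_1(Z)$ is divisible by
$(d-2)!$. Then every projective $A_f$-module of rank $\geq d-2$ is extended from $A$.
\end{corollary}

\section{Examples}

We show that none of the three conditions on $S$ in (\ref{main}) can be dropped. The
first example concerns compact components.

\begin{example}\label{compact}
Let $A=\BR[x_1,\ldots,x_d]$ with $d\neq1,2,4,8$, and let $f\in A$ be such that $Z(\BR)$
has a compact connected component $K$. After a translation we may assume $0\in K$. The
module $M=A^d/(x_1,\ldots,x_d)A$ is locally free outside the origin. We claim that $M_f$
is not free. By the Quillen--Suslin theorem, it is then not extended.

If $M_f$ is free, there is $\sigma\in\GL_d(A_f)$ with first column $(x_1,\ldots,x_d)$.
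Choose an open neighbourhood $W$ of $K$ in $\BR^d$ with $W\cap Z(\BR)=K$. Cover the sphere
$S^d=\BR^d\cup\{\infty\}$ by $W$ and $S^d\setminus K$, and glue trivial bundles of rank $d$
along $W\setminus K$ by means of $\sigma$. The section $(x_1,\ldots,x_d)$ on $W$ and the
first basis vector on $S^d\setminus K$ glue to a section with exactly one zero, and this
zero is transverse. So the bundle has $w_d\neq0$. This is impossible for $d\neq1,2,4,8$
(\cite{Mi}, Theorem 1).
\end{example}

Ojanguren and Parimala showed that projective modules over $\BR[x_1,x_2,x_3]_f$ are free
if $f$ has no real zero. Combining (\ref{corank1}) and (\ref{compact}) gives the exact
condition. Its sufficiency can also be deduced from \cite{BFL}.

\begin{corollary}
Let $d\neq1,2,4,8$ and let $f\in\BR[x_1,\ldots,x_d]$ be non-zero. All projective modules of
rank $\geq d-1$ over $\BR[x_1,\ldots,x_d]_f$ are free if and only if the real zero set of
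$f$ has no compact connected component.
\end{corollary}

The next example shows that $S$ cannot be a curve. Non-free stably free modules of rank
$2$ in dimension $4$ were first found by Mohan Kumar \cite{MK}, whose proof also rests on
the degrees of zero-cycles.

\begin{example}\label{curve}
Let $A=\BC[x_1,\ldots,x_4]$. By the Noether--Lefschetz theorem, there is a quartic form $f$
defining a smooth surface $Y\subset\mathbb P^3$ whose Picard group is generated by the
hyperplane class $H$. Choose coordinates so that $(0:0:0:1)\in Y$. Put $v=(x_1,x_2,x_3)$
and $M=A^3/vA$. Then $M$ is locally free outside the line $\ell=V(x_1,x_2,x_3)\subset Z$,
and $z(v)=[\ell]$. We claim that $M_f$ is not extended, and hence not free.

Since $Z$ is the affine cone over $Y$, we have
$\CH_i(Z)=\CH_{i-1}(Y)/H\cdot\CH_i(Y)$ for $i\geq1$ (\cite{Fu}, Section 2.6). Thus
$\CH_2(Z)=0$, and the degree modulo $2$ is a homomorphism $\CH_1(Z)\ra\BZ/2$ which sends
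$[\ell]$ to $1$. As $\CH_2(Z)=0$, every $\xi\in G_0(Z)$ has the form $n[\CO_Z]+\xi'$, with
$\xi'$ supported in dimension $\leq1$. The class $n[\CO_Z]$ is pulled back along $f$ from
the origin of $\BA^1_\BC$, so its Chern classes with supports vanish in degrees $\geq2$. By
the Whitney formula and equation \eqref{rr}, applied at the generic points of the support
of $\xi'$, we get $c_3^Z(\xi)=c_3^Z(\xi')\in2\,\CH_1(Z)$. Hence $[\ell]+c_3^Z(\xi)\neq0$ for
every $\xi$, and (\ref{corank2}) proves the claim.
\end{example}

Finally, $S$ cannot contain a singular point, even if $M_f$ is stably free.

\begin{example}
By (\ref{curve}), there are a smooth affine domain $B$ over $\BC$ and a unimodular row
$v=(v_1,v_2,v_3)$ such that $Q_0=B^3/vB$ is not free. Write $\sum v_jw_j=1$. Take a finite
set of algebra generators $\beta_k$ of $B$ containing $1$, and let $b_1,\ldots,b_m$ be the
products $w_j\beta_k$. Put
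$$A=\BC[\,tb_iv_j : 1\leq i\leq m,\ 1\leq j\leq3\,]\subset B[t].$$
Then $A$ contains every $t\beta_k$, so $t\in A$ and $A_t=B[t,t^{-1}]$.

Let $M$ be the cokernel of the map $A^m\ra A^3$ with matrix $(tb_iv_j)$. The entries of
this matrix generate the homogeneous maximal ideal of $A$, and its $2\times2$ minors
vanish. So $M$ is locally free of rank $2$ outside one non-real point. The $b_i$ generate
the unit ideal of $B$, so $M_t=Q_0\otimes_BB[t,t^{-1}]$, which is stably free.

Suppose that $M_t\simeq P_t$ for a projective $A$-module $P$. By Lindel's theorem
\cite{Li}, $P\otimes_AB[t]$ is extended from $B$, so its reductions at $t=0$ and $t=1$ are
isomorphic. The first is free, because the map $A\ra B$ given by $t=0$ factors through
$\BC$. The second is $Q_0$. This is a contradiction, so $M_t$ is not extended from $A$.
\end{example}

\end{document}
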